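\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cpb}{\overline{\mathbb{CP}^2}}

\begin{document}

\setlength\parskip{0.5em plus 0.1em minus 0.2em}

\title[Optimal constraints on embedded spheres]{Optimal constraints on embedded spheres in 4-manifolds from Seiberg--Witten theory}
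\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a closed smooth $4$-manifold with $b_1(X)=0$ and $b_+(X)>1$. We prove that the genus zero adjunction inequality $|K\cdot S|+S^2\le -2$ holds for every Seiberg--Witten basic class $K$ and every embedded sphere $S$ whose class is non-torsion and not primitive. When $H_1(X;\Z)=0$ we characterise the essential spheres for which it fails: their classes are sums of orthogonal exceptional classes. From this we deduce the optimal bound for disjoint spheres which satisfy a linear congruence. These results strengthen theorems of Baraglia, which require an invariant that is non-zero modulo a prime. The proofs rest on a quadratic relation between Seiberg--Witten invariants, obtained from monopoles with two spinors.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the pairing between Seiberg--Witten basic classes and smoothly embedded spheres. Using branched covers, Baraglia \cite{bar} found constraints on spheres whose classes satisfy a relation modulo a prime $p$, provided that a Seiberg--Witten invariant is non-zero modulo $p$. Our aim is to put these constraints in their optimal form and to remove the hypothesis on the value of the invariant. Along the way we find that the extremal spheres are, homologically, just those that one sees in a blowup.

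Throughout, $X$ is a closed, connected, oriented, smooth $4$-manifold with $b_1(X)=0$ and $b_+(X)>1$, and $H$ is the lattice $H^2(X;\Z)/\text{torsion}$. A {\em basic class} is a class $c(\s)\in H$ with $SW(\s)\neq 0$. We use the same symbol for an oriented surface and its Poincar\'e dual, and we call a sphere {\em essential} if its class is non-torsion.

\subsection{Configurations of embedded spheres}

He, Li and Wang \cite{hlw} have recently proved that $X$ has simple type. Consequently every basic class $K$ and every embedded sphere $S$ satisfy
\begin{equation}\label{equ:adj}
|K\cdot S|+S^2\le 0 .
\end{equation}
The left side is even. If the adjunction inequality held in genus zero, it would be at most $-2$. An essential sphere which gives equality in (\ref{equ:adj}) will be called {\em borderline} for $K$.

Suppose that $H_1(X;\Z_p)=0$ and that $K=c(\s)$ with $SW(\s)\neq 0 \; ({\rm mod}\; p)$. Under these assumptions Baraglia proved that a sphere whose class is divisible by $p$ is not borderline for $K$ \cite[Theorem 1.1]{bar}. He also proved that
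\begin{equation}\label{equ:old}
\sum_{i=1}^r \left(|K\cdot S_i|+S_i^2\right)\le 4-2r
\end{equation}
for disjoint spheres whose classes form a minimal linearly dependent set in $H^2(X;\Z_p)$ \cite[Theorem 1.2]{bar}. His method produces congruences, so it says nothing about an invariant which is divisible by $p$. Our first theorem dispenses with both assumptions.

\begin{theorem}\label{thm:A}
Let $S\subset X$ be an essential embedded sphere whose class is not primitive in $H$. Then $|K\cdot S|+S^2\le -2$ for every basic class $K$.
\end{theorem}

A conic in the second summand of $K3\#\cpb$ gives equality. When there is no torsion we can say precisely which spheres are borderline. Call $E\in H$ an {\em exceptional class} if $E^2=-1$ and there are two basic classes which differ by $2E$.

\begin{theorem}\label{thm:B}
Suppose that $H_1(X;\Z)=0$ and let $S\subset X$ be an essential embedded sphere. The following are equivalent.
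\begin{itemize}
\item[(1)] $S$ is borderline for some basic class.
\item[(2)] $S=E_1+\cdots+E_n$ in $H$, where $E_1,\dots,E_n$ are pairwise orthogonal exceptional classes, and there is a class $K$ such that $K+2\sum_{j\in J}E_j$ is basic for every $J\subseteq\{1,\dots,n\}$.
\end{itemize}
\end{theorem}

\begin{corollary}
Suppose that $H_1(X;\Z)=0$ and that $X$ has no exceptional class (for instance, that $X$ is spin). Then $|K\cdot S|+S^2\le -2$ for every basic class $K$ and every essential embedded sphere $S$.
\end{corollary}

We turn to several spheres. The hypothesis of the next theorem is satisfied by any minimal linearly dependent set modulo a prime, but it is weaker, and the modulus may be composite.

\begin{theorem}\label{thm:C}
Suppose that $H_1(X;\Z)=0$. Let $S_1,\dots,S_r\subset X$ be disjoint embedded spheres, $r\ge 2$. Suppose there are integers $m\ge 2$ and $\phi_1,\dots,\phi_r$ such that $\sum_i\phi_iS_i$ is divisible by $m$, while no proper non-empty subsum is divisible by $m$. Then every basic class $K$ satisfies
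\[
\sum_{i=1}^r \left(|K\cdot S_i|+S_i^2\right)\le 2-2r .
\]
If equality holds, then each $S_i$ is a sum of pairwise orthogonal exceptional classes.
\end{theorem}

The constant $2-2r$ cannot be lowered for any $r$, as the following example with $m=2$ shows.

\begin{example}
Take two copies of $\cpb$, each containing a pair of lines, and form their connected sum at the points where the lines cross. The unoriented Hopf link is amphichiral, so this can be done in such a way that the four lines join up to form two disjoint spheres. Their classes are $E_1+E_2$ and $E_1-E_2$. Thus $K3\#(2r-2)\cpb$ contains disjoint spheres in the classes $E_{2i-1}\pm E_{2i}$, $1\le i<r$. Tubing together those with a minus sign, we obtain disjoint spheres
\[
S_i=E_{2i-1}+E_{2i}\quad (i<r),\qquad S_r=\sum_{i<r}(E_{2i-1}-E_{2i}).
\]
They form a minimal dependent set modulo $2$, and the basic class $K=\sum_jE_j$ gives equality in Theorem \ref{thm:C}.
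\end{example}

\begin{remark}
Under Baraglia's modulo $p$ hypotheses, the improvement of (\ref{equ:old}) to $2-2r$ can already be extracted from the literature. By \cite[Proposition 4.11, Lemmas 4.13 and 4.15]{bar}, equality in (\ref{equ:old}) yields a branched cover of non-simple type, which \cite{hlw} excludes. That argument reaches neither the other basic classes nor the description of the extremal cases. On the other hand it allows torsion prime to $p$ in $H_1(X;\Z)$. We allow arbitrary torsion in Theorem \ref{thm:A}, but we have not been able to do so in Theorems \ref{thm:B} and \ref{thm:C}; see Remark \ref{rem:torsion}.
\end{remark}

\subsection{A quadratic relation}

We identify line bundles with their first Chern classes and write the action of $H^2(X;\Z)$ on spin$^c$-structures additively. Let $d(\s)$ be the expected dimension of the Seiberg--Witten moduli space. The results above are deduced from the following relation.

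\begin{theorem}\label{thm:rel}
Let $\s_1,\s_2$ be spin$^c$-structures with $d(\s_1)=d(\s_2)=0$ and let $e=\s_1-\s_2\in H^2(X;\Z)$. Suppose that $L\in H^2(X;\Z)$ has the following properties.
\begin{itemize}
\item[(1)] $e\cdot L>e^2$.
\item[(2)] $N\cdot L<0$ for every non-torsion $N$ with $SW(\s_1-N)\,SW(\s_2+N)\neq0$.
\end{itemize}
Then
\[
\sum_{N\ \mathrm{torsion}}SW(\s_1-N)\,SW(\s_2+N)=0 .
\]
\end{theorem}

\subsection{Method of proof}

We prove Theorem \ref{thm:rel} by localising a circle action on a moduli space of $SU(2)\times U(1)$ monopoles with two spinors. The idea of using such a moduli space to constrain the abelian invariants is due to He, Li and Wang \cite{hlw}, and we claim no originality for it or for the equations. It descends from the $SO(3)$ monopole cobordism of Pidstrigach--Tyurin \cite{pt}, Okonek--Teleman \cite{ot} and Feehan--Leness \cite{fl}. Our perturbations are a variant of the holonomy perturbations of Donaldson \cite{don} and Kronheimer \cite{kro}. We give a self-contained treatment. The only result that we take from \cite{hlw} is simple type, which is a hypothesis in \cite{bar}.

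The fixed points of the circle action are pairs of abelian monopoles. The main difficulty is that some of them lie in lower Uhlenbeck strata. We show that they contribute nothing when their Seiberg--Witten invariant is zero. This needs no gluing theory: the fixed locus becomes null-homologous over a large enough family of perturbations.

Theorem \ref{thm:A} follows quickly from the relation. For the other two theorems we consider the convex hull of the basic classes. The relation shows that an edge of negative square must come from an exceptional class. By an argument modelled on the successive contraction of $(-1)$-curves, we then find a face which is a cube and which accounts for the borderline spheres.

\subsection{Structure of paper}

Section \ref{sec:basic} collects the facts about Seiberg--Witten invariants that we quote. In Section \ref{sec:mono} we set up the equations with two spinors, their perturbations and their compactification. Theorem \ref{thm:rel} is proved in Section \ref{sec:rel}. Section \ref{sec:poly} treats the polytope of basic classes, and Section \ref{sec:spheres} contains the applications to spheres.

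\section{Basic classes}\label{sec:basic}

Fix a homology orientation of $X$. Recall that
\[
d(\s)=\tfrac14\left(c(\s)^2-2\chi(X)-3\sigma(X)\right),\qquad d(\s+N)=d(\s)+c(\s)\cdot N+N^2 .
\]
Let $\C(\s)$ be the space of gauge equivalence classes of irreducible Seiberg--Witten configurations. Since $b_1(X)=0$, it has the homology of $\mathbb{CP}^\infty$. The moduli space defines a class $[M(\s)]\in H_{d(\s)}(\C(\s);\Q)$, which is zero exactly when $SW(\s)=0$. The set $\B\subset H$ of basic classes is finite and consists of characteristic vectors.

\begin{theorem}[{\cite[Corollary 1.3]{hlw}}]\label{thm:st}
If $SW(\s)\neq0$, then $d(\s)=0$.
\end{theorem}

In particular all basic classes have the same square. The blowup formula \cite{fs} then takes the following form: the spin$^c$-structures on $X\#\cpb$ with non-zero invariant are the sums $\s\#\mathfrak t$ with $SW(\s)\ne0$ and $c(\mathfrak t)=\pm E$, and $SW(\s\#\mathfrak t)=SW(\s)$.

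The next lemma goes back to Fintushel and Stern. For the form stated here, see \cite[Lemma 5.1]{fs} and \cite[Proposition 3.9, Corollary 3.10]{bar}.

\begin{lemma}\label{lem:fs}
Suppose that $\B\neq\emptyset$. Let $S$ be an essential embedded sphere and set $n=-S^2$.
\begin{itemize}
\item[(1)] We have $n>0$, and $|K\cdot S|\le n$ for all $K\in\B$.
\item[(2)] If $d(\s)=0$ and $c(\s)\cdot S=n$, then $SW(\s+S)=SW(\s)$.
\end{itemize}
\end{lemma}

\section{Monopoles with two spinors}\label{sec:mono}

In this section and the next, $\s_1,\s_2$ have expected dimension zero, $e=\s_1-\s_2$, and $L$ is a Hermitian line bundle. We put
\[
\Delta=e-L,\qquad k=e\cdot L-e^2=-e\cdot\Delta .
\]

\subsection{The equations}

Choose a metric on $X$. Let $W^\pm$ be the spinor bundles of $\s_2$, and fix a smooth spin$^c$-connection and a smooth unitary connection on $\Delta$. For $\ell\ge0$ let $V_\ell$ be the rank two Hermitian bundle with determinant $\Delta$ and $c_2=-\ell$. A {\em configuration of level $\ell$} is a quadruple $x=(A,B,\Psi_1,\Psi_2)$. Here $A$ is a unitary connection on $V_\ell$ which induces the fixed connection on $\Delta$, $B$ is a unitary connection on $L$, and
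\[
\Psi_1\in\Gamma(W^+\otimes V_\ell\otimes L),\qquad \Psi_2\in\Gamma(W^+\otimes V_\ell).
\]
All four are of Sobolev class $L^6_1$, which embeds compactly in $C^0$. The gauge group consists of the $L^6_2$ sections of $SU(V_\ell)\times U(1)$, where the second factor acts on $L$. We write $F_A$ for the trace-free part of the curvature of $A$.

Clifford multiplication identifies $i\Lambda^+$ with the Hermitian elements of $\mathfrak{sl}(W^+)$, and $\Lambda^+\otimes\mathfrak{su}(V_\ell)$ with the Hermitian elements of $\mathfrak{sl}(W^+)\otimes\mathfrak{sl}(V_\ell)$. Let $\mu(\Psi)$ be the component of $\Psi\Psi^*$ in the latter space, and let $q(\Psi)$ be the trace-free part of $\mathrm{tr}_{V_\ell}(\Psi\Psi^*)$. For $t>0$ and an imaginary self-dual form $\eta$, define
\[
\mathcal S(x)=\left(D_{A,B}\Psi_1,\; D_A\Psi_2,\; F_A^+-\mu(\Psi_1)-\mu(\Psi_2),\; F_B^+-tq(\Psi_1)-\eta\right).
\]
We denote the target, a space of $L^6$ sections, by $\mathcal E_\ell$.

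\begin{lemma}\label{lem:proper}
There is a constant $c>0$ such that, pointwise, $|\mu(\Psi)|\ge c|\Psi|^2$ and
\[
|\mu(\Psi_1)+\mu(\Psi_2)|+|q(\Psi_1)|\ge c\left(|\Psi_1|^2+|\Psi_2|^2\right).
\]
\end{lemma}
\begin{proof}
In suitable unitary bases $\Psi=a\,w_1\otimes v_1+b\,w_2\otimes v_2$ with $a,b\ge0$. In terms of the Pauli matrices,
\[
q(\Psi)=\frac{a^2-b^2}{2}\sigma_3,\qquad \mu(\Psi)=\frac{a^2+b^2}{4}\sigma_3\otimes\sigma_3+\frac{ab}{2}(\sigma_1\otimes\sigma_1-\sigma_2\otimes\sigma_2).
\]
This gives the first inequality. View $\mu(\Psi)$ as a real $3\times3$ matrix. Changes of basis act through $SO(3)\times SO(3)$, so its determinant is well defined. It is never positive, and it is negative if $ab\neq0$.

Suppose that $q(\Psi_1)=0$ and $\mu(\Psi_2)=-\mu(\Psi_1)$. If $\Psi_1\ne0$, then $a=b>0$ for $\Psi_1$, so $\det\mu(\Psi_2)>0$, which is impossible. Hence $\Psi_1=0$ and then $\Psi_2=0$. The second inequality follows by homogeneity.
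\end{proof}

Call a configuration {\em admissible} if neither $\Psi_1$ nor $\Psi_2$ vanishes identically.

\begin{lemma}\label{lem:adm}
For suitable $\eta$ and $t$, every solution of $\mathcal S(x)=0$, of any level, is admissible.
\end{lemma}
\begin{proof}
The harmonic projection $h$ of $F_B^+$ does not depend on $B$. Choose a harmonic $\eta\neq h$. The last equation gives $0<\|h-\eta\|_{L^2}\le t\|q(\Psi_1)\|_{L^2}$, so $\Psi_1\neq0$. If $\Psi_2=0$, the Weitzenb\"ock formula gives $\int|\mu(\Psi_1)|^2\le C\int|\Psi_1|^2$ with $C$ independent of $t$ and $\ell$. By Lemma \ref{lem:proper}, $\|q(\Psi_1)\|_{L^2}$ is then bounded independently of $t$ and $\ell$. For small $t$ this is a contradiction.
\end{proof}

We fix such $\eta$ and $t$.

\subsection{The circle action}\label{sec:circle}

Let $\lambda\in S^1$ act by $\Psi_2\mapsto\lambda\Psi_2$. The action of $-1$ agrees with that of the gauge transformation $(-1,-1)$, so $G=S^1/\{\pm1\}$ acts on gauge equivalence classes.

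For admissible $x$, let $U_1,U_2\subseteq V_\ell$ be the smallest $A$-parallel subbundles such that $\Psi_1$ lies in $W^+\otimes U_1\otimes L$ and $\Psi_2$ lies in $W^+\otimes U_2$. We say that $x$ is {\em split} if $U_1,U_2$ are line bundles which are orthogonal ({\em type I}) or equal ({\em type II}).

\begin{lemma}
The gauge group acts freely on admissible configurations. The group $G$ fixes the classes of split configurations and acts freely on the other admissible classes.
\end{lemma}
\begin{proof}
Suppose that a gauge transformation $(g,h)$ has the same effect on $x$ as $\lambda$. Then $g$ is parallel, $h$ is constant, $g=\lambda$ on $U_2$ and $g=h^{-1}$ on $U_1$. If $\lambda=1$, then $\det g=1$ forces $g=1$ and $h=1$. If $\lambda\neq\pm1$, then $g$ has distinct eigenvalues and $U_1,U_2$ are eigenbundles, so $x$ is split. Conversely, for split $x$ and any $\lambda$ these formulas define such a pair $(g,h)$.
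\end{proof}

The {\em label} $\alpha$ of a split configuration consists of its type and the class $N\in H^2(X;\Z)$ of $U_2$. Since $V_\ell=N\oplus(\Delta-N)$, the level is
\begin{equation}\label{equ:level}
\ell=N^2-N\cdot\Delta .
\end{equation}
The fields $\Psi_1,\Psi_2$ are ordinary spinors $\psi_1,\psi_2$ for the spin$^c$-structures
\[
(\s_1^\alpha,\s_2^\alpha)=\begin{cases}(\s_1-N,\ \s_2+N)&\text{in type I},\\ (\s_2+N+L,\ \s_2+N)&\text{in type II}.\end{cases}
\]
Giving $A$ and $B$ is equivalent to giving the induced connections $a_1$ on $U_1\otimes L$ and $a_2$ on $U_2$, and likewise for gauge transformations. So the split configurations with label $\alpha$, modulo gauge, form the space $\C_\alpha=\C(\s^\alpha_1)\times\C(\s^\alpha_2)$. On them the equation $\mathcal S=0$ is equivalent to
\begin{equation}\label{equ:abelian}
D_{a_i}\psi_i=0,\qquad F_{a_i}^+=\sum_jC_{ij}\,q(\psi_j)+\omega_i\qquad(i=1,2).
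\end{equation}
Here $\omega_1,\omega_2$ are fixed forms, and $C$ is the positive definite matrix
\[
C=\frac12\begin{pmatrix}1+2t&\mp1\\ \mp1&1\end{pmatrix},
\]
with the upper sign in type I. The target of (\ref{equ:abelian}) will be called the {\em diagonal part} of $\mathcal E_\ell$. It is the subspace fixed by the stabiliser of $x$ in the product of $S^1$ and the gauge group.

\subsection{Perturbations}

Choose a countable $C^1$-dense set of smooth isotopies $(\varphi_s)_{s\in[0,1]}$ of $X$ with $\varphi_0=\mathrm{id}$. Choose also finitely many smooth sections $w$ of $(W^+)^*$, with $|w|\le1$, which span every fibre. Put $\widehat\Psi_i=(1+|\Psi_i|^2)^{-1/2}\Psi_i$. Given $\varphi$, $w$ and $y\in X$, evaluate $w(\widehat\Psi_i)$ at $\varphi_1(y)$ and carry the result back to $y$ by parallel transport along $s\mapsto\varphi_s(y)$. Enumerating the pairs $(\varphi,w)$, we obtain continuous sections of norm at most one,
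\[
u_{1,j}(x)\in C^0(V_\ell\otimes L),\qquad u_{2,j}(x)\in C^0(V_\ell)\qquad(j\ge1).
\]
Every smooth path is the track of a point under an isotopy. Hence, for admissible $x$, these sections span $U_1\otimes L$ and $U_2$ respectively at every point.

Let $\xi$ run over the products of at most two of the endomorphisms $u_{i,j}u_{i,j'}^*$ of $V_\ell$, including the empty product. Let $\mathrm{pr}$ be the orthogonal projection onto $\mathfrak{su}(V_\ell)$, and set $\beta=\|\widehat\Psi_1\|^2_{L^2}\|\widehat\Psi_2\|_{L^2}^2$. Enumerate the sections
\[
\beta\,\xi u_{1,j},\qquad \beta\,\xi u_{2,j},\qquad \beta\,\mathrm{pr}(\xi),\qquad \beta\,\mathrm{pr}(i\xi),\qquad i\beta
\]
as $\zeta_1(x),\zeta_2(x),\dots$. Each $\zeta_j$ is a smooth function of $x$ for the $C^0$ norm, and its derivative of any given order is bounded uniformly in $x$ and $\ell$. We rescale $\zeta_j$ by a positive constant so that it and its first $j$ derivatives are bounded by one.

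Let $\PP$ be the separable Banach space of sequences $\nu=(c_j)$ with $\|\nu\|=\sum_j\|c_j\|_{L^6}<\infty$. Here $c_j$ is a section of $W^-$ if $\zeta_j$ is of one of the first two kinds, and of $\Lambda^+$ otherwise. Define
\[
\nu(x)=\sum_jc_j\otimes\zeta_j(x)\in\mathcal E_\ell .
\]
This is smooth in $(x,\nu)$ and equivariant for $S^1$ and the gauge group. It satisfies $\|\nu(x)\|_{L^6}\le\|\nu\|$, and its derivative in $x$ is compact because it factors through $C^0$. The perturbed equation is
\begin{equation}\label{equ:pert}
\mathcal S(x)=\nu(x).
\end{equation}
Since $\beta$ vanishes on inadmissible configurations, every solution of (\ref{equ:pert}) is admissible by Lemma \ref{lem:adm}.

\begin{lemma}\label{lem:onto}
Let $x$ be admissible. The image of the linear map $\nu\mapsto\nu(x)$ is $\mathcal E_\ell$ if $x$ is not split, and is the diagonal part if $x$ is split. In the second case, the map has a right inverse which depends continuously on the nearby split configurations.
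\end{lemma}
\begin{proof}
Fix $y\in X$. If $U_1$ or $U_2$ has rank two, the $\xi(y)$ span all endomorphisms. Otherwise let $\pi_1,\pi_2$ be the orthogonal projections onto $U_1,U_2$. If $x$ is not split, these do not commute, so $1,\pi_1,\pi_2,\pi_1\pi_2$ are linearly independent and the $\xi(y)$ again span all endomorphisms. If $x$ is split, they span the diagonal ones.

Therefore the $\zeta_j(x)$ span the relevant bundles at each point. As $X$ is compact, finitely many of them do so at all points, and this persists under small changes of $x$. The right inverse is then given by pointwise linear algebra.
\end{proof}

\subsection{Compactness}

Let $\M_\ell$ be the space of pairs $([x],\nu)$ solving (\ref{equ:pert}) at level $\ell$. Let $\M$ be the disjoint union of the $\M_\ell$ for $\ell\ge0$, with projection $\pi:\M\to\PP$. We do not record the positions of bubbles. Write $\M_\ell^*\subseteq\M_\ell$ for the non-split solutions and $\F_\alpha$ for the split solutions with label $\alpha$.

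\begin{proposition}\label{prop:compact}
There is a metric on $\M$ for which $G$ acts continuously and the following hold.
\begin{itemize}
\item[(1)] The map $\pi$ is proper. Over a bounded subset of $\PP$, only finitely many levels and labels occur.
\item[(2)] The metric induces the $L^6_1$ topology on each $\M_\ell$, and $\bigcup_{\ell\ge\ell_0}\M_\ell$ is closed for every $\ell_0$.
\item[(3)] Each $\F_\alpha$ is closed.
\end{itemize}
\end{proposition}
\begin{proof}
{\em Bounds.} Write $\Psi=(\Psi_1,\Psi_2)$ and pair the weak form of the Weitzenb\"ock formula with $|\Psi|^8\Psi$. Using Lemma \ref{lem:proper}, we get
\[
\int|\Psi|^8|\nabla\Psi|^2+c\int|\Psi|^{12}\le C\int(1+|\nu(x)|)|\Psi|^{10}+C\int|\nu(x)|\,|\Psi|^8|\nabla\Psi| .
\]
Absorb the gradient in the last term and apply H\"older's inequality. This bounds $\Psi$ in $L^{12}$, and hence $F_A^+,F_B^+$ in $L^6$, in terms of $\|\nu\|$ alone. The Chern--Weil formula
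\begin{equation}\label{equ:cw}
\|F_A\|_{L^2}^2=2\|F_A^+\|_{L^2}^2-8\pi^2\left(\ell+\Delta^2/4\right)
\end{equation}
now bounds $\ell$ and $\|F_A\|_{L^2}$. For a split solution the latter bounds the real class of $N$. This proves the second sentence of (1).

{\em Limits.} Let $(x_n,\nu_n)$ be solutions of level $\ell$ with $\nu_n\to\nu$. We apply Uhlenbeck's theorem in the following form. After passing to a subsequence, there are a finite set $Z\subset X$ and an $L^6_1$ connection $A$ on a bundle over $X$ with determinant $\Delta$, such that $A_n\to A$ weakly in $L^6_{1,\mathrm{loc}}(X\setminus Z)$ under determinant-preserving identifications. Moreover a positive amount of $\int|F_{A_n}|^2$ is lost at each point of $Z$.

The proof of this in \cite[\S4.4]{dk} needs only our bound on $F_{A_n}^+$ (compare \cite[\S3]{kro}). Indeed, Coulomb gauges exist on balls of small energy by \cite{uh1} and on punctured balls of small energy by \cite{uh2}. In such a gauge the equation $(d^*+d^+)a=F^+-(a\wedge a)^+$, with $\|a\|_{L^4}$ small, gives interior $L^6_1$ bounds.

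Hodge theory bounds $B_n$ in $L^6_1$ modulo gauge, and the Dirac equations bound the spinors in $L^6_{1,\mathrm{loc}}(X\setminus Z)$. So we may assume that $x_n\to x$ in $C^0_{\mathrm{loc}}(X\setminus Z)$. For each isotopy, the points whose track meets $Z$ form a null set. Thus
\begin{equation}\label{equ:ae}
u_{i,j}(x_n)\to u_{i,j}(x)\quad\text{almost everywhere},
\end{equation}
and $\nu_n(x_n)\to\nu(x)$ in $L^6$ by dominated convergence. Hence $x$ solves (\ref{equ:pert}) away from $Z$. Its spinors lie in $L^{12}$, so the Dirac equations hold distributionally across $Z$, and the spinors are in $L^6_1$.

The equations also show that $F_{A_n}^+\to F_A^+$ in $L^2$. By (\ref{equ:cw}), the level of $x$ is at least $\ell$, with equality only if $Z=\emptyset$. In that case the elliptic estimates give strong $L^6_1$ convergence modulo gauge. If all $x_n$ are split with label $\alpha$, then Hodge theory bounds $A_n$ as well, so $Z=\emptyset$ and $x$ is split with label $\alpha$.

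{\em The metric.} For admissible $x,x'$ of any levels, put
\[
\rho(x,x')=\int_X\min_{(g,h)}\sum_j2^{-j}\Big(|(g\otimes h)u_{1,j}(x)-u_{1,j}(x')|+|gu_{2,j}(x)-u_{2,j}(x')|\Big).
\]
The minimum is taken pointwise, over $h\in U(1)$ and determinant-preserving isometries $g$ between the fibres. This is a $G$-invariant pseudometric on gauge equivalence classes, and $G$ acts continuously.

Suppose that $\rho(x,x')=0$. The integrand is continuous, so at each $y$ some pair $(g_y,h_y)$ matches all the $u_{i,j}$. By density it matches the parallel transports of the $\widehat\Psi_i$ along all paths ending at $y$. It is unique, because some $u_{1,j}$ and some $u_{2,j}$ are non-zero at $y$. By uniqueness, $(g,h)$ commutes with parallel transport. It is therefore a gauge transformation taking $x$ to $x'$.

So $\rho(x,x')+\|\nu-\nu'\|$ is a metric on $\M$. By (\ref{equ:ae}), the subsequences constructed above converge in this metric. Since limits in a metric space are unique, (1)--(3) follow.
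\end{proof}

\subsection{Transversality and orientations}\label{sec:trans}

Let $\D_x$ be the linearisation in $x$ of (\ref{equ:pert}), together with the Coulomb gauge condition. It differs by a compact operator from
\begin{equation}\label{equ:decoupled}
(d_A^*+d_A^+)\oplus(d^*+d^+)\oplus D_{A,B}\oplus D_A .
\end{equation}
The first two summands have total index $-2\Delta^2-8\ell-4(1+b_+)$. Using $V_0=\mathbb C\oplus\Delta$, the real index of the last two is
\[
d(\s_1)+d(\s_1-\Delta)+d(\s_2)+d(\s_2+\Delta)+4(1+b_+)+4\ell .
\]
As $d(\s_1-\Delta)+d(\s_2+\Delta)=2\Delta^2-2e\cdot\Delta$, the index of $\D_x$ is $2k-4\ell$.

By Lemma \ref{lem:onto}, $\M_\ell^*$ and $\F_\alpha$ are separable smooth Banach manifolds. The map $\pi$ is Fredholm on them, of index $2k-4\ell$ and $d(\s_1^\alpha)+d(\s_2^\alpha)$ respectively. The determinant line over $\F_\alpha$ is oriented as for a product of two Seiberg--Witten moduli spaces.

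We also need two results of Donaldson \cite[\S3]{don}. First, the determinant line of $d_A^*+d_A^+$ on $\mathfrak{su}(V_0)$ is orientable, compatibly with gauge transformations of determinant one. Second, a splitting $V_0=N\oplus(\Delta-N)$ determines an orientation of it, by the homology orientation on the diagonal part and the complex structure on the off-diagonal part, and the orientations determined by $N_1$ and $N_2$ differ by $(-1)^{(N_1-N_2)^2}$. We use $N=0$ and (\ref{equ:decoupled}) to orient $\det\D_x$ at level zero.

\section{The quadratic relation}\label{sec:rel}

\subsection{Homology of the fixed loci}

Write $F_\alpha(\nu)$ for the fibre of $\pi:\F_\alpha\to\PP$. For a regular value $\nu$ it is a closed oriented manifold.

\begin{lemma}\label{lem:class}
The map $\F_\alpha\to\C_\alpha$ is a homotopy equivalence. For a regular value $\nu$, it takes $[F_\alpha(\nu)]$ to $[M(\s_1^\alpha)]\times[M(\s_2^\alpha)]$.
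\end{lemma}
\begin{proof}
By Lemma \ref{lem:onto}, the map has local sections and its fibres are affine subspaces of $\PP$. A partition of unity gives a global section, onto which $\F_\alpha$ retracts linearly.

For the second claim, we let the positive definite symmetric matrix $C$ and the forms $\omega_i$ in (\ref{equ:abelian}) vary along with $\nu$. The bounds in Proposition \ref{prop:compact} hold locally uniformly in these parameters. The existence of a solution with $\psi_1=0$ or $\psi_2=0$ is a closed condition on $(C,\omega)$ which does not involve $\nu$. If $\psi_1=0$, then
\[
C_{22}(F_{a_1}^+-\omega_1)=C_{12}(F_{a_2}^+-\omega_2).
\]
The harmonic part of this is a condition on $(C,\omega)$ of codimension $b_+>1$. The case $\psi_2=0$ is similar.

So the parameters without such solutions form a connected open set, over which the universal moduli space is proper and Fredholm. The class of a regular fibre is therefore constant. For $\nu=0$, $C=I$ and generic $\omega$, the fibre is a product of two Seiberg--Witten moduli spaces.
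\end{proof}

\begin{lemma}\label{lem:finite}
Suppose that $SW(\s_1^\alpha)SW(\s_2^\alpha)=0$ and let $\nu_0$ be a regular value of $\pi|_{\F_\alpha}$. There is a finite-dimensional subspace $\Theta\subset\PP$ such that, for all $\nu$ near $\nu_0$, the fibre $F_\alpha(\nu)$ is rationally null-homologous in $\F_\alpha\cap\pi^{-1}(\nu+\Theta)$.
\end{lemma}
\begin{proof}
Put $F=F_\alpha(\nu_0)$. By Lemma \ref{lem:class}, there are a finite complex $Z\supseteq F$ in which $F$ is rationally null-homologous and a map $z:Z\to\F_\alpha$ extending the inclusion. Since $\pi$ is Fredholm and $Z$ is compact, there is a finite-dimensional $\Theta_0$ such that $\pi':\F_\alpha\to\PP/\Theta_0$ is a submersion along $z(Z)$.

Any sufficiently small deformation of $\pi'z$ lifts to a small deformation of $z$. To see this, use a partition of unity to write the deformation as a finite sum of pieces, each supported over a chart in which $\pi'$ is a projection, and lift the pieces one at a time.

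Using another partition of unity, approximate $\pi'z$ by a map which equals $\nu_0$ on $F$ and takes values in $(\nu_0+\Theta)/\Theta_0$, for some finite-dimensional $\Theta\supseteq\Theta_0$. Add the constant $\nu-\nu_0$ and lift. We obtain $z':Z\to\F_\alpha\cap\pi^{-1}(\nu+\Theta)$ close to $z$, with $z'(F)\subset\pi^{-1}(\nu+\Theta_0)$. Over a small ball around $\nu_0$, the map $\pi|_{\F_\alpha}$ is a trivial fibration. Hence $z'|_F$ is homotopic within $\F_\alpha\cap\pi^{-1}(\nu+\Theta_0)$ to an orientation-preserving diffeomorphism onto $F_\alpha(\nu)$.
\end{proof}

\subsection{Links in the top level}

Assume from now on that $k>0$. Call a label {\em principal} if it has type I and $N$ is torsion. A principal label has level zero by (\ref{equ:level}). For a regular value $\nu$, the set $F_\alpha(\nu)$ is then finite, and by Lemma \ref{lem:class}
\begin{equation}\label{equ:count}
\sum_{x\in F_\alpha(\nu)}\mathrm{sgn}(x)=SW(\s_1-N)\,SW(\s_2+N).
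\end{equation}

Suppose that $\nu$ is also a regular value on $\M_0^*$, and let $x\in F_\alpha(\nu)$. The stabiliser of $x$ is a circle, on which $\lambda$ is accompanied by the gauge transformation $(\mathrm{diag}(\lambda^{-1},\lambda),\lambda^{-1})$. It acts trivially on the diagonal variables. It acts by $\lambda^2$ on the off-diagonal part $\mathrm{Hom}(N,\Delta-N)$ of the connection and on the other component of $\Psi_2$, and by $\lambda^{-2}$ on the other component of $\Psi_1$.

Accordingly $\D_x=\D_x^0\oplus\D_x^\perp$, where $\D_x^0$ is invertible. The operator $\D_x^\perp$ is complex linear, of index $k$, for the complex structure in which $G$ acts with weight one. Let $R$ and $R'$ be its kernel and cokernel. Near $x$, the space $\pi^{-1}(\nu)$ is the zero set of an equivariant Kuranishi map $f$ from a neighbourhood of $0\in R$ to $R'$, which is transverse to zero away from the origin. For small generic $\epsilon$, the {\em link}
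\[
\Sigma_x=\{v\in R: f(v)=0,\ |v|=\epsilon\}/G
\]
is a closed oriented manifold of dimension $2k-2$. Let $u\in H^2(BG)$ be the generator.

\begin{lemma}\label{lem:link}
We have $\int_{\Sigma_x}u^{k-1}=\varepsilon\,\mathrm{sgn}(x)$, where $\varepsilon=\pm1$ is independent of $x$ and of the principal label.
\end{lemma}
\begin{proof}
The link is the transverse zero set of a section of $\mathcal O(1)\otimes R'$ over $\mathbb P(R)$. So, for the complex orientations of $R$ and $R'$, the integral is $\pm1$ with a sign depending only on $k$.

It remains to compare these orientations with the one chosen in Section \ref{sec:trans}. Deform $\D_x$ linearly to (\ref{equ:decoupled}); the deformation is equivariant. The diagonal part contributes $\mathrm{sgn}(x)$, up to a fixed sign. The off-diagonal part of the connection contributes $(-1)^{N^2}=1$, by Donaldson's formula. The complex structure is conjugated on one Dirac operator, which contributes $-1$ to the power of its index. This index does not change when $N$ is changed by torsion.
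\end{proof}

\subsection{Localisation}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
We first arrange that $2L$ is not a difference of two basic classes. Replace $X$ by $X\#\cpb$, each $\s_i$ by $\s_i\#\mathfrak t$ with $c(\mathfrak t)=E$, and $L$ by $L+2E$. By the blowup formula, if $\s_1\#\mathfrak t-N$ and $\s_2\#\mathfrak t+N$ both have non-zero invariant, then $N\cdot E=0$. So the hypotheses and the conclusion are unchanged. The coefficient of $E$ in $2L$ is now $4$, whereas in a difference of basic classes it is $0$ or $\pm2$.

It follows that $SW(\s^\alpha_1)SW(\s^\alpha_2)=0$ for all labels of type II. Suppose that a label of type I has $SW(\s_1^\alpha)SW(\s^\alpha_2)\neq0$ and $N$ non-torsion. Theorem \ref{thm:st} gives $d(\s_1-N)=d(\s_2+N)=0$, whence $N^2=N\cdot e$. By (\ref{equ:level}) and hypothesis (2), its level is $N\cdot L<0$, so it does not occur in $\M$. Thus Lemma \ref{lem:finite} applies to every non-principal label which occurs. Hypothesis (1) says that $k>0$.

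Choose $\nu_0$ to be a regular value on every $\F_\alpha$. By Proposition \ref{prop:compact}, all but finitely many of the fibres $F_\alpha(\nu)$ are empty for every $\nu$ near $\nu_0$. Let $\Theta$ be the sum of the subspaces given by Lemma \ref{lem:finite} for the remaining non-principal labels, and put $b=\dim\Theta$. By the Sard--Smale theorem we can choose $\nu$ near $\nu_0$ such that both $\nu$ and $\nu+\Theta$ are transverse to $\pi$ on every $\M_\ell^*$ and every $\F_\alpha$. Let $\Omega\subset\Theta$ be an open ball about zero, so large that all the null-homologies lie over $\nu+\Omega$. Set
\[
Y=\pi^{-1}(\nu+\Omega),\qquad \theta=\pi-\nu:Y\to\Omega .
\]
The space $Y$ is locally compact and metrisable, and $\theta$ is proper and $G$-invariant. The fixed set $Y^G$ is a finite disjoint union of closed subsets $Y_\alpha=Y\cap\F_\alpha$, each of which is an oriented manifold.

We use rational sheaf cohomology with compact supports. Its equivariant version $H^*_{G,c}$ is defined using a sphere of large dimension in place of $EG$. Let $Q=(Y\setminus Y^G)/G$. Its part $Q_0$ of level zero is an open subset, and is an oriented manifold of dimension $b+2k-1$. The complement has a finite filtration by closed sets whose successive differences are manifolds of dimension at most $b+2k-5$. Hence $H_c^{b+2k-1}(Q_0)\to H_c^{b+2k-1}(Q)$ is an isomorphism, and integration over $Q_0$ defines a map
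\[
\textstyle\int_Q:H_c^{b+2k-1}(Q)\to\Q .
\]
Since $G$ acts freely away from $Y^G$, there is an exact sequence
\[
H^{b+2k-2}_{G,c}(Y)\longrightarrow\bigoplus_\alpha H^{b+2k-2}_{G,c}(Y_\alpha)\stackrel{\partial}{\longrightarrow}H_c^{b+2k-1}(Q).
\]
Let $\tau\in H^b_c(\Omega)$ be the orientation class, and put $\kappa=u^{k-1}\theta^*\tau$. By exactness,
\begin{equation}\label{equ:sum}
\sum_\alpha\int_Q\partial(\kappa|_{Y_\alpha})=0 .
\end{equation}

The group $G$ acts trivially on $Y_\alpha$, so $\theta^*\tau|_{Y_\alpha}$ comes from a class in $H^b_c(Y_\alpha)$. This class is Poincar\'e dual to $[F_\alpha(\nu)]\in H_*(Y_\alpha;\Q)$. If $\alpha$ is not principal, it vanishes by our choice of $\Omega$, and the corresponding term in (\ref{equ:sum}) is zero.

Now let $\alpha$ be principal. Since $\tau$ comes from an arbitrarily small ball $\{|\theta|<\delta\}$, the term for $\alpha$ is a sum of local terms, one for each $x\in F_\alpha(\nu)$. By Proposition \ref{prop:compact}(2), such a point has a neighbourhood in $Y$ of the form
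\[
O=\{(\theta,v): f(\theta,v)=0,\ |\theta|<\delta,\ |v|<2\epsilon\},
\]
where $f$ is the Kuranishi map with parameter $\theta$. The fixed set in $O$ is $\{v=0\}$. For small $\delta$, the subset $\{|v|=\epsilon\}$ is a smooth hypersurface.

The subset $\{|v|\le\epsilon\}$ is closed in $O$ and proper over the ball, so $\kappa$ defines a compactly supported class on it which extends the class on $\{v=0\}$. By naturality of $\partial$ and Stokes' theorem on $\{\epsilon\le|v|<2\epsilon\}/G$, the local term equals, up to a universal sign,
\[
\int_{\{|v|=\epsilon\}/G}u^{k-1}\theta^*\tau=\int_{\Sigma_x}u^{k-1}.
\]
The theorem now follows from (\ref{equ:sum}), Lemma \ref{lem:link} and (\ref{equ:count}).
\end{proof}

\section{The polytope of basic classes}\label{sec:poly}

In this section $H_1(X;\Z)=0$ and $\B\neq\emptyset$. Spin$^c$-structures then correspond bijectively to characteristic vectors. Let $\Pi\subset H\otimes\mathbb R$ be the convex hull of $\B$, and let $c$ be the common square of the basic classes. Any two basic classes can be written as $K$ and $K+2e$ with $e\in H$, and then
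\begin{equation}\label{equ:quadric}
K\cdot e=-e^2 .
\end{equation}

\begin{proposition}\label{prop:edge}
If $[K,K+2e]$ is an edge of $\Pi$, then $e^2\ge-1$.
\end{proposition}
\begin{proof}
Suppose that $e^2=-n\le-2$, and let $m$ be the divisibility of $e$. Since $m^2$ divides $n$, we have $m<n$. By unimodularity there is an $L\in H$ with $e\cdot L=-m$. Let $\s_1,\s_2$ correspond to $K+2e$ and $K$.

If $K+2e-2N$ and $K+2N$ are both basic, their midpoint lies on the edge, so they both do. Then $N$ is a real multiple of $e$ with $K\cdot N=-N^2$, so $N=0$ or $N=e$. As $e^2<e\cdot L<0$, Theorem \ref{thm:rel} applies and gives $SW(\s_1)SW(\s_2)=0$. This is a contradiction.
\end{proof}

\begin{remark}\label{rem:torsion}
This is where we use the absence of torsion. In its presence, Theorem \ref{thm:rel} would only show that a convolution over the torsion subgroup vanishes, which can happen through cancellation.
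\end{remark}

\begin{definition}
An {\em exceptional cube} is a face $C$ of $\Pi$ whose vertices are the points $a\pm E_1\pm\cdots\pm E_m$, where $m\ge0$, $E_j\in H$ and $E_i\cdot E_j=-\delta_{ij}$. We call $a$ its {\em centre}.
\end{definition}

The $E_j$ are then exceptional classes. Since all vertices have square $c$, we have $a\cdot E_j=0$ and $a^2=c+m$. In particular, pairing with $a$ takes the constant value $a^2$ on $C$. The next result plays the role of the passage to a minimal model, with $a$ as the canonical class.

\begin{proposition}\label{prop:cube}
Every vertex of $\Pi$ lies in an exceptional cube whose centre $a$ satisfies $a\cdot K\le a^2$ for all $K\in\Pi$.
\end{proposition}
\begin{proof}
We prove the statement with $\Pi$ replaced by an arbitrary face $P$, by induction on $\dim P$. Let $C\subseteq P$ be a maximal exceptional cube containing the given vertex. Let $m$ be its dimension and $a$ its centre, and suppose that the inequality fails somewhere on $P$. Then there is a face $\Gamma$ of dimension $m+1$, with $C\subset\Gamma\subseteq P$, whose points have the form
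\[
a+\sum_jx_jE_j+yw,\qquad y\ge0,
\]
where $w\cdot E_j=0$ for all $j$ and $a\cdot w>0$. At a vertex of $\Gamma$ the $x_j$ are odd integers, and
\begin{equation}\label{equ:coords}
\sum_jx_j^2=m+2y\,a\cdot w+y^2w^2 .
\end{equation}

Suppose first that $w^2<0$. The form is then negative definite in the directions of $\Gamma$. By Proposition \ref{prop:edge}, every edge of $\Gamma$ is twice a class of square $-1$. In a definite lattice, two such classes are proportional or orthogonal. So there are exactly $m+1$ edge directions, they are orthogonal, and each vertex has one edge in each of them. By (\ref{equ:quadric}), moving along an edge is the reflection in its direction. The edge graph is connected, so the vertices form one orbit of these commuting reflections. Thus $\Gamma$ is an exceptional cube, contrary to the maximality of $C$.

Suppose now that $w^2\ge0$. Choose vertices $K_1\in C$ and $K_2\in\Gamma$ with $K_1\cdot K_2$ as large as possible. If $K_2$ has coordinates $(x,y)$, then
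\[
K_1\cdot K_2=a^2+y\,a\cdot w+\sum_j|x_j| .
\]
For $y=0$ this equals $c+2m$, and for $y>0$ it is larger. Hence $y>0$ and
\begin{equation}\label{equ:big}
K_1\cdot K_2>c+2m .
\end{equation}
By (\ref{equ:coords}), some $|x_j|$ is at least $3$. It follows that pairing with $K_1+K_2$ is not constant on $C$.

Let $[K_2,K_2+2e]$ be an edge of $\Gamma$. Then $K_1\cdot e\le0$ by the choice of $K_2$, and $K_2\cdot e\le1$ by (\ref{equ:quadric}) and Proposition \ref{prop:edge}. But $(K_1+K_2)\cdot e$ is even, so it is at most $0$. Therefore pairing with $K_1+K_2$ attains its maximum over $\Gamma$ at $K_2$, and it has the same value at $K_1$. The face $\Phi$ on which this maximum is attained is a proper face of $\Gamma$, so $\dim\Phi\le m$.

By induction, $K_1$ lies in an exceptional cube in $\Phi$, of some dimension $m'\le m$, whose centre $a'=K_1+E_1'+\cdots+E'_{m'}$ satisfies $a'\cdot K_2\le c+m'$. We have $K_1\cdot E'_j=1$ and $(K_1+K_2)\cdot E'_j=0$, so $a'\cdot K_2=K_1\cdot K_2-m'$. This gives $K_1\cdot K_2\le c+2m'$, which contradicts (\ref{equ:big}).
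\end{proof}

\section{Embedded spheres}\label{sec:spheres}

\subsection{Divisibility}

Here we allow torsion in $H_1(X;\Z)$. Theorem \ref{thm:A} is the case $r=1$ of the following result.

\begin{theorem}
Let $S_1,\dots,S_r\subset X$ be disjoint essential spheres which are borderline for the same basic class. Then they span a primitive sublattice of $H$.
\end{theorem}
\begin{proof}
Put $n_i=-S_i^2>0$, and orient the spheres so that the set
\[
\B_+=\{K\in\B: K\cdot S_i=n_i\text{ for all }i\}
\]
is non-empty. Let $S=\sum_iS_i$. If the sublattice is not primitive, there is a class $L\in H^2(X;\Z)$ whose image in $H$ is $\sum_ix_iS_i$, where $0<x_i\le1$ and not all $x_i$ equal $1$.

Let $K$ be an extreme point of the convex hull of $\B_+$, and choose $\s$ with $c(\s)=K$ and $SW(\s)\ne0$. Define a function on the torsion subgroup $T\subset H^2(X;\Z)$ by $f(N)=SW(\s+N)$. The group ring $\Q[T]$ has no non-zero nilpotents, so there is an $N_0\in T$ with $\sum_Nf(N_0-N)f(N)\neq0$. Set $\s_1=\s+S+N_0$ and $\s_2=\s$. Applying Lemma \ref{lem:fs}(2) to each sphere in turn gives $SW(\s_1-N)=f(N_0-N)$ for $N\in T$. So the sum in Theorem \ref{thm:rel} is non-zero.

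We obtain a contradiction by checking the hypotheses of that theorem. First, $e\cdot L-e^2=\sum_i(1-x_i)n_i>0$. Next, suppose that $K+2N$ and $K+2S-2N$ are basic. By Lemma \ref{lem:fs}(1), $N\cdot S_i\le0$ for all $i$, so $N\cdot L\le0$. If $N\cdot L=0$, then $N\cdot S_i=0$ for all $i$, and $K+2N\in\B_+$. Moreover, Lemma \ref{lem:fs}(2) applied to $K+2S-2N$ and the spheres $-S_i$ shows that $K-2N\in\B_+$. As $K$ is extreme, $N$ is torsion.
\end{proof}

\subsection{Borderline spheres}

For the rest of the paper $H_1(X;\Z)=0$.

\begin{proposition}\label{prop:pure}
Let $C$ be an exceptional cube as in Proposition \ref{prop:cube}, with vertices $a\pm E_1\pm\cdots\pm E_m$. Let $S$ be an essential sphere, and suppose that $K\cdot S=-S^2$ for some vertex $K$ of $C$. Then $K+2S$ is a vertex of $C$. In particular $S=\sum_js_jE_j$ with $s_j\in\{-1,0,1\}$.
\end{proposition}
\begin{proof}
Put $n=-S^2$. By Lemma \ref{lem:fs}(2), $K+2S$ is basic. Since $a\cdot K=a^2$, Proposition \ref{prop:cube} gives $a\cdot S\le0$. The opposite vertex $K'=2a-K$ satisfies $K'\cdot S=2a\cdot S-n$, so Lemma \ref{lem:fs}(1) forces $a\cdot S=0$ and $K'\cdot S=-n$. Hence $K'-2S$ is basic too.

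The midpoint of $K+2S$ and $K'-2S$ is $a$. Since $C$ is a face of $\Pi$, both points lie in $C$. A characteristic vector in $C$ has odd coordinates with respect to the $E_j$, so it is a vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $S$ is borderline for some basic class, then $K\cdot S=-S^2$ for some vertex $K$ of $\Pi$. Here we use Lemma \ref{lem:fs}(1), and Lemma \ref{lem:fs}(2) if the sign has to be reversed. Choose a cube containing $K$ as in Proposition \ref{prop:cube}. By Proposition \ref{prop:pure}, $K$ and $K+2S$ are opposite vertices of one of its faces, which gives (2). Conversely, (2) implies that $K$ and $K+2S$ are basic, so $K\cdot S=-S^2$ by (\ref{equ:quadric}).
\end{proof}

\subsection{Several spheres}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Since $r\ge2$, the hypothesis implies that each $S_i$ is essential. The function $\sum_i|K\cdot S_i|$ is convex, so we may assume that $K$ is a vertex of $\Pi$. Orient the spheres so that $K\cdot S_i\ge0$, changing the signs of the $\phi_i$ to match, and write
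\[
K\cdot S_i+S_i^2=-2\epsilon_i,\qquad \epsilon_i\in\Z_{\ge0}.
\]
We must show that $\sum_i\epsilon_i\ge r-1$.

Choose a cube containing $K$ as in Proposition \ref{prop:cube}, with vertices $K+2\sum_{j\in J}E_j$. Consider the integer matrix $s_{ij}=-S_i\cdot E_j$. Call $i$ {\em pure} if $S_i=\sum_js_{ij}E_j$ with all $|s_{ij}|\le1$. Let $h_i$ be the number of negative entries in row $i$. The vertex corresponding to $J=\{j:s_{ij}<0\}$ pairs with $S_i$ to give at least $K\cdot S_i+2h_i$. Lemma \ref{lem:fs}(1) and Proposition \ref{prop:pure} therefore give
\begin{equation}\label{equ:eps}
\epsilon_i\ge h_i\ \text{ for all }i,\qquad \epsilon_i\ge h_i+1\ \text{ if }i\text{ is not pure}.
\end{equation}

Let $I_j=\{i:s_{ij}>0\}$, and impose the following linear equations on $x\in\mathbb R^r$.
\begin{itemize}
\item[(a)] If $i$ is not pure, then $x_i=0$.
\item[(b)] If $s_{ij}<0$ and $I_j\neq\emptyset$, then $x_i$ is the mean of the $x_{i'}$ with $i'\in I_j$.
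\end{itemize}
By (\ref{equ:eps}) there are at most $\sum_i\epsilon_i$ equations. We claim that every solution is constant.

Let $x$ be a non-zero solution. After changing its sign, we may assume that its largest entry $M$ is positive. The set $T=\{i:x_i=M\}$ then consists of pure indices. Say that $i$ and $i'$ {\em meet} if $s_{ij}s_{i'j}\neq0$ for some $j$. Fix $i\in T$, and among the indices which meet $i$ choose $i'$ with $x_{i'}$ least.

Suppose that $x_{i'}<M$. Since $i$ is pure and the spheres are disjoint, we have $\sum_js_{ij}s_{i'j}=-S_i\cdot S_{i'}=0$. Hence $s_{ij}s_{i'j}<0$ for some $j$. Every member of $I_j$ meets $i$, so the entries of $x$ on $I_j$ lie between $x_{i'}$ and $M$. If $s_{i'j}<0$, then $i\in I_j$ and their mean exceeds $x_{i'}$. If $s_{ij}<0$, then $i'\in I_j$ and their mean is less than $M$. Either case contradicts (b). So every index which meets a member of $T$ belongs to $T$.

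Now consider
\[
\sum_{i\in T}\phi_iS_i=\sum_j\Big(\sum_{i\in T}\phi_is_{ij}\Big)E_j .
\]
By what we have just shown, the coefficient of $E_j$ is either zero or equal to the full sum $\sum_{i=1}^r\phi_is_{ij}=-E_j\cdot\sum_{i=1}^r\phi_iS_i$. In both cases it is divisible by $m$. The hypothesis on subsums forces $T=\{1,\dots,r\}$, which proves the claim.

The solution space thus has dimension at most one, so $\sum_i\epsilon_i\ge r-1$. If equality holds, there is a non-zero solution. It is constant, so by (a) every index is pure.
\end{proof}

\end{document}
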